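\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ii}{\mathrm i}

\title{The Sample Complexity of Testing Decomposable Classes of Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Diakonikolas, Gouleakis and Rubinfeld gave a single algorithm that tests every
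class of distributions over $[n]$ whose members split into $L$ intervals, each nearly
uniform or light. We determine the worst-case sample complexity of this task up to a
constant factor, for all $n$, $L$ and $\eps$. Up to logarithms it is
$\sqrt n/\eps^2+L/\eps^2+\sqrt{nL}/\eps^{3/2}$, and the logarithms all appear in
denominators. In particular, the factor $\sqrt{nL}$ in the previous upper bounds is not
optimal. The same method tests $k$-histograms with
$O\big((\sqrt n+k)/\eps^2+\sqrt{nk}/(\eps\ln(2+\eps^2k))\big)$ samples. This improves the
best known bound and is optimal up to a constant when $k\ge\eps^{-3}$ and
$n\ge k\ln^2k/\eps^2$.
\end{abstract}

\section{Introduction}

Statistical models often restrict the shape of a distribution: it may be assumed monotone,
or to have few modes, or to be piecewise polynomial. Property testing asks how much data is
needed to check such an assumption. A \emph{tester} for a class $\cC$ receives samples from
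an arbitrary distribution $D$ over $[n]$. With probability at least $2/3$, it must accept if
$D\in\cC$ and reject if $\ell_1(D,\cC)>\eps$.

Canonne, Diakonikolas, Gouleakis and Rubinfeld~\cite{CDGR} isolated one condition that many
shape restrictions share. A class is $(\gamma,L)$-\emph{decomposable} if, for each of its
members, $[n]$ splits into at most $L$ intervals, each of which has mass at most $\gamma/L$
or is uniform up to a factor $1+\gamma$. Their main theorem takes $\gamma=\Theta(\eps)$ and
tests any such class with $O(\sqrt{nL}\log n/\eps^3+L/\eps^2)$ samples when the intervals
are dyadic. General intervals cost a factor $\log n$ in $L$. In this paper we find the best
possible bound in that theorem.

\paragraph{Related work.}
The decomposition approach originates in the monotonicity tester of Batu, Kumar and
Rubinfeld~\cite{BKR}. The best general bound we know of is $\sqrt{nL}/\mathrm{poly}(\eps)$,
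due to Fischer, Lachish and Vasudev~\cite{FLV}. More is known for particular classes.
Acharya, Daskalakis and Kamath~\cite{ADK} test monotonicity, log-concavity and several other
properties with $O(\sqrt n/\eps^2)$ samples when $\eps$ is not too small. For
$k$-histograms, first studied in~\cite{ILR}, Canonne, Diakonikolas, Kane and
Liu~\cite{CDKL} obtained $\tilde\Theta(\sqrt n/\eps^2+k/\eps^2+\sqrt{nk}/\eps)$, leaving
polylogarithmic gaps. Their lower bound also applies to the general problem.

\subsection{Results and Techniques}

Write $\Lambda=\ln(2+\eps L)$ and
\begin{equation}\label{eq:q}
q(n,L,\eps)=\frac{\sqrt n+L}{\eps^2}+\frac{\sqrt{nL}}{(\eps\Lambda)^{3/2}}
+\frac1\eps\min\Big\{\sqrt{\frac{nL}{\Lambda}},\ \frac{n^{2/3}L^{1/3}}{\Lambda}\Big\}.
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $c_0,\eps_0>0$ such that, for all $n\ge2$, $1\le L\le n$ and
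$0<\eps\le\eps_0$:
\begin{enumerate}
\item[(i)] every $(c_0\eps,L)$-decomposable class over $[n]$ can be tested with
$O(q(n,L,\eps))$ samples;
\item[(ii)] some $(c_0\eps,L)$-decomposable class over $[n]$ requires $\Omega(q(n,L,\eps))$
samples.
\end{enumerate}
\end{theorem}

As in~\cite{CDGR}, the tester calls a procedure that estimates the distance from an explicit
histogram to the class. The rest of it runs in time $\mathrm{poly}(n,1/\eps)$. For constant
$\eps$ and $n\ge L\ln^3L$, the answer is $\Theta(\sqrt{nL/\ln(2+L)})$. For small $\eps$, the
term in $\eps^{-3/2}$ shows that the histogram bound of~\cite{CDKL} cannot extend to all
decomposable classes.

The structural theorems of \cite[Section~4.1]{CDGR} give $L=(t/\gamma)\,
\mathrm{polylog}(n/\gamma)$ for $t$-modal distributions, and the same with $t(d+1)$ in place
of $t$ for $t$-piecewise degree-$d$ distributions. Hence the power $\eps^{-7/2}$ in their
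bounds improves as follows.

\begin{corollary}
The $t$-modal distributions can be tested with $\tilde O(\sqrt{tn}/\eps^2+t/\eps^3)$
samples. The same holds for $t$-piecewise degree-$d$ distributions, with $t(d+1)$ in place
of $t$.
\end{corollary}

Histograms need no light intervals, and for them we can do better.

\begin{theorem}\label{thm:hist}
Let $\eps\le\eps_0$. The $k$-histograms over $[n]$ can be tested in polynomial time with
\[
O\Big(\frac{\sqrt n+k}{\eps^2}+\frac{\sqrt{nk}}{\eps\ln(2+\eps^2k)}\Big)
\]
samples. If $k$ exceeds an absolute constant and $n\ge k/\eps^2$, then
$\Omega(\sqrt{nk}/(\eps\ln k))$ samples are necessary. The two bounds match when
$k\ge\eps^{-3}$ and $n\ge k\ln^2k/\eps^2$.
\end{theorem}

\paragraph{Upper Bounds.}
Following~\cite{ADK}, we learn a hypothesis and then verify it. As in~\cite{FLV}, we cut the
domain into about $L/\eps$ blocks of small mass. A decomposable distribution is nearly
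uniform on all but $O(L)$ of them.

The masses of the blocks are checked by a Haar wavelet test. Its statistic is built from
characteristic functions, as in the sparsity test of Carpentier and Verzelen~\cite{CV}. It
discounts large coefficients, so a breakpoint contributes $O(1)$ in total and not $O(1)$ per
scale.

Inside each block, a first sample selects one linear functional of the distribution, which
is almost nonnegative. A second sample estimates a polynomial in this functional that is
bounded and rises steeply from zero. Trading variance for slope in this way is the
polynomial method of \cite{VV,WY}; the reduction to one dimension is what lets us apply it
to a whole block. Finally, when blocks receive too few samples, signed weights let the
unusually well-sampled blocks stand in for the others.

\paragraph{Lower Bounds.}
We hide a small perturbation of many blocks behind a large perturbation of a few. Moment
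matching for single elements was used for related purposes in \cite{CDKL,CJKL}; here it is
done for entire blocks. One construction uses Markov's inequality for polynomials. The other
is obtained by duality and complex analysis, in the spirit of~\cite{PW}.

\paragraph{On the scope of our results.}
Theorem~\ref{thm:main} is optimal among bounds that depend only on $n$, $\eps$ and the value
of $L$ at $\gamma=c_0\eps$. An individual class may be easier. The hard decompositions need
not be dyadic. For histograms, we do not determine the logarithmic factors outside the range
stated in Theorem~\ref{thm:hist}.

\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} derives the general upper
bound from three lemmas, which are proved in Section~\ref{sec:sub}. Section~\ref{sec:hist}
refines the algorithm for histograms, and Section~\ref{sec:lb} proves the lower bounds.

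\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Definitions}
We write $U$ for the uniform distribution on the domain at hand, and $D_I$ for $D$
conditioned on $I$ (uniform if $D(I)=0$). A \emph{$k$-histogram} is a distribution that is
constant on each interval of a partition into at most $k$ intervals. The symbols $\lesssim$,
$\gtrsim$ and $\asymp$ hide absolute constants, and $\sinc\theta=\sin\theta/\theta$.

\begin{definition}
$D$ is \emph{$\gamma$-flat} on $I$ if $\max_ID\le(1+\gamma)\min_ID$. It is
\emph{$(\gamma,L)$-tame} if $[n]$ splits into at most $L$ intervals, and those on which $D$
is not $\gamma$-flat have total mass at most $\gamma$.
\end{definition}

A $(\gamma,L)$-decomposable distribution is $(\gamma,L)$-tame. Tameness is preserved when
$\gamma$ or $L$ increases. Flattening a $(\gamma,L)$-tame distribution on its intervals
moves it by at most $3\gamma$.

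A \emph{Poisson sample of size $m$} consists of $\Poi(m)$ independent draws, so the counts
of distinct elements are independent. We abort if the number of draws exceeds $1000m$, which
has probability at most $0.001$.

\subsection{Tools from previous work}

The following is the degree-zero case of \cite[Theorem~1]{ADLS}, after normalizing the
output.

\begin{theorem}[\cite{ADLS}]\label{thm:learn}
Given $O(L/\eta^2)$ samples from any $D$, one can compute in polynomial time an
$O(L)$-histogram $Q$ such that $\norm{D-Q}_1\le8\,\mathrm{opt}+\eta/2$ with probability at
least $9/10$. Here $\mathrm{opt}$ is the $\ell_1$ distance from $D$ to the $L$-histograms.
\end{theorem}

We also use three classical facts.
\begin{itemize}
\item Testing uniformity requires $\Omega(\sqrt n/\eps^2)$ samples~\cite{Pan}.
\item A polynomial of degree $d$ bounded by $1$ on $[0,\Theta]$ has derivative at most
$2d^2/\Theta$ in absolute value there (Markov's inequality~\cite{BE}).
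\item Let $G$ be analytic on the closed upper half-disc of radius $R$, with $|G|\le1$ on the
diameter and $|G|\le e^B$ on the arc, where $B\ge0$. Then $|G(w)|\le e^{O(B|w|/R)}$ for
$|w|\le R/2$. This is the two-constants theorem~\cite{Ran}, since the arc has harmonic
measure $\frac2\pi\arg\frac{R+w}{R-w}$.
\end{itemize}

\section{The General Algorithm}\label{sec:alg}

The work lies in verifying a given hypothesis.

\begin{proposition}\label{prop:verify}
There is an absolute constant $C_*\ge1$ for which the following holds. Let $0<\eta\le1/2$
and let $Q$ be an explicit $L$-histogram over $[n]$. There are two tests, each of which
rejects with probability at least $9/10$ if $\norm{D-Q}_1>C_*\eta$. If
$\norm{D-Q}_1\le\eta$, they accept with probability at least $9/10$ under the following
conditions.
\begin{enumerate}
\item[(a)] The first requires that $D$ be $(\eta,L)$-tame. It uses $O(q(n,L,\eta))$ samples.
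\item[(b)] The second requires that $D$ be an $L$-histogram. It uses
$O\big((\sqrt n+L)/\eta^2+\eta^{-1}\sqrt{nL/\ln(2+\eta^2L)}\big)$ samples.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\eta=\eps/(10C_*)$ and $c_0=1/(480C_*)$. Learn $Q$ by Theorem~\ref{thm:learn} and run
test (a), with $L$ increased by a constant factor. Then call the distance procedure of
\cite[Theorem~3.3]{CDGR}, which says yes if $\ell_1(Q,\cC)\le\eps/10$ and no if
$\ell_1(Q,\cC)\ge9\eps/10$. Such a procedure exists for every class if time is not counted.
Accept if both steps do.

If $D\in\cC$, then $\norm{D-Q}_1\le24c_0\eps+\eta/2=\eta$ with probability $9/10$, and both
steps pass. If $\ell_1(D,\cC)>\eps$, then $\norm{D-Q}_1>C_*\eta$ or
$\ell_1(Q,\cC)\ge9\eps/10$, and one step fails. The error probability is at most $1/5$.
\end{proof}

The verifier has three ingredients. The first checks the masses of the blocks.

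\begin{lemma}[Coarse test]\label{lem:coarse}
Let $0<\eta\le1/2$, and let $Q$ be an explicit $K$-histogram over $[n]$, where
$n\le K\min(K,\eta^{-2})$. There is a test using $O(K/\eta^2)$ samples with the following
guarantees, each with probability at least $0.98$. It accepts if $\norm{D-Q}_1\le\eta$ and
$[n]$ splits into at most $K$ intervals on which $D$ is $\eta$-flat. It rejects if
$\norm{D-Q}_1$ exceeds a suitable constant times $\eta$.
\end{lemma}

The second measures non-uniformity within one block.

\begin{lemma}[Block statistic]\label{lem:block}
Let $\ell\ge2$ and $d\ge1$ be integers, and let $0<\kappa\le1$. There is a statistic $Z$ of
\[
O\Big(d+\frac1\kappa+\sqrt{\frac{\ell}{\kappa d}}+\frac{\sqrt\ell}{\kappa d^{3/2}}\Big)
\]
samples such that, for every distribution $P$ over $[\ell]$, we have
$\E Z^2\lesssim e^{8d}$ and
\[
\min\{1,\norm{P-U}_1^2/\kappa\}\ \lesssim\ \E Z\ \lesssim\
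\min\{1,\ell\norm{P-U}_2^2/\kappa\}.
\]
\end{lemma}

The third lets us act as if a block had $s$ samples when it expects only about $\mu$.

\begin{lemma}[Weights]\label{lem:weight}
Let $\mu>0$ and let $s\ge1$ be an integer. There is a function $\omega(X,X')$, equal to zero
when $X<s$, such that for all $\rho\ge0$ and independent $X\sim\Poi(\rho)$,
$X'\sim\Poi(2\rho)$,
\[
0\le\E\omega\le1,\qquad \E\omega\ge1/8\ \text{ if }\ \mu/2\le\rho\le4\mu,\qquad
\E\omega^2\le V\,\E\omega .
\]
Here $V=1$ if $s\le\mu/4$, and $V=e^{O(s^2/\mu)}$ otherwise.
\end{lemma}

\subsection{The algorithm}\label{sec:blocks}

\paragraph{Blocks.}
Fix a real number $N\ge L/\eta$. Cut each piece of $Q$ with value $v>0$ into \emph{full}
blocks of length $\lceil1/(Nv)\rceil$ and at most one shorter \emph{remainder}. A piece with
value $0$ is a remainder. Full blocks have $Q$-mass at least $1/N$, and at most $2/N$ unless
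they are singletons. Remainders have $Q$-mass less than $1/N$. There are at most
$2\min(n,N)$ blocks.

Let $D^\cB$ and $Q^\cB$ be the induced distributions on the sequence of blocks. Then $Q^\cB$
is a $2L$-histogram. Put $v_B=\norm{D_B-U}_1$, and call $B$ \emph{balanced} if
$Q(B)/2\le D(B)\le2Q(B)$. We have $\norm{D-Q}_1\le\norm{D^\cB-Q^\cB}_1+\sum_BQ(B)v_B$.
Unbalanced blocks satisfy $Q(B)\le2|D(B)-Q(B)|$, and remainders have total $Q$-mass at most
$\eta$. Therefore
\begin{equation}\label{eq:split}
\norm{D-Q}_1\lesssim\eta+\norm{D^\cB-Q^\cB}_1+\frac1N\sum_{B\text{ full, balanced}}v_B .
\end{equation}

\paragraph{Setting up.}
In case (a), put $\kappa=\eta$. In case (b), put $\kappa=1$ and replace $D$ and $Q$ by their
averages with $U$. This halves their distance and makes $Q\ge1/(2n)$ pointwise.

If $L<\min(\sqrt n,\kappa/\eta^2)$, increase $L$ to the ceiling of this value. The claimed
sample bound is then $O(\sqrt n/\eta^2)$, so nothing is lost. For a large constant $C$, set
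\begin{gather*}
N=\frac{\kappa L}{\eta^2},\qquad r=\frac{n}{\kappa N},\qquad
\Lambda=\ln\Big(2+\frac{L^2}N\Big),\qquad d=\big\lceil\min(\Lambda/16,\,r^{1/3})\big\rceil,\\
\mu=C\Big(\frac1\kappa+\frac{\sqrt{r/\kappa}}{\Lambda^{3/2}}
+\min\Big\{\sqrt{\frac r\Lambda},\frac{r^{2/3}}\Lambda\Big\}\Big).
\end{gather*}
Note that $\min(n,N)\le L^2$.

Let $\kappa_B=\kappa\max\{1,N|B|/(4n)\}$, and let $\cF$ be the set of full non-singleton
blocks with $\kappa_B\le1$. Summing over full blocks gives $\sum\kappa_B\le2\kappa N$. So in
case (a), at most $2\eta N$ full blocks have $\kappa_B>1$. In case (b), full non-singleton
blocks have length at most $4n/N$, so all of them belong to $\cF$.

Since $|B|/\kappa_B\le4r$ and $\kappa_B\ge\kappa$, Lemma~\ref{lem:block} with parameters
$(|B|,d,\kappa_B)$ needs at most $s$ samples, for a common integer
\[
s\lesssim d+1/\kappa+\sqrt{r/d}+\sqrt{r/\kappa}\,/d^{3/2}.
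\]

\paragraph{The two tests.}
\begin{enumerate}
\item Run the coarse test on $D^\cB$ and $Q^\cB$, with $K$ a large constant times $L$.
\item Draw Poisson samples of sizes $N\mu$ and $2N\mu$. For $B\in\cF$, let $\omega_B$ be the
weight of Lemma~\ref{lem:weight} applied to the two counts in $B$. If $\omega_B\ne0$, compute
the statistic $Z_B$ of Lemma~\ref{lem:block} from the first $s$ points of the first sample
that fall in $B$. Reject if $T=\sum_{B\in\cF}\omega_BZ_B$ exceeds a large constant times $L$.
\end{enumerate}
Accept if neither test rejects.

\subsection{Proof of Proposition~\ref{prop:verify}}

\paragraph{Sample complexity.}
The number of blocks is at most $2L\min(L,\eta^{-2})$, so Lemma~\ref{lem:coarse} applies.
The total is $O(L/\eta^2+N\mu)$. Substituting $\kappa=\eta$ or $\kappa=1$ gives the claimed
bounds.

\paragraph{Variance.}
We claim that $V\le e^{\Lambda/2}$ when $C$ is large.
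\begin{itemize}
\item If $r^{1/3}\ge\Lambda/16$, then $d\asymp\Lambda$ and
$d\lesssim\sqrt{r/\Lambda}\lesssim r^{2/3}/\Lambda$. Hence $s\le\mu/4$.
\item Otherwise $d=\lceil r^{1/3}\rceil$ and $s\lesssim1/\kappa+r^{1/3}$. If
$r^{1/3}\le1/\kappa$, then again $s\le\mu/4$. If not, then $s\lesssim r^{1/3}$ and
$\mu\ge Cr^{2/3}/\Lambda$, so $s^2/\mu\lesssim\Lambda/C$.
\end{itemize}
The terms of $T$ are independent. Given the counts, the points in $B$ are independent draws
from $D_B$. Thus $\E T=\sum_B\E\omega_B\,\E Z_B$ and
\[
\operatorname{Var}T\lesssim\min(n,N)\,Ve^{8d}\lesssim\min(n,N)(2+L^2/N)\lesssim L^2 .
\]
By Chebyshev's inequality, $T=\E T\pm O(L)$ with probability $0.99$.

\paragraph{Completeness.}
Fix a partition witnessing that $D$ is tame, or a histogram. Call a block \emph{bad} if it
is a remainder, meets two intervals of the partition, or lies in an interval that is not
$\eta$-flat. There are at most $L$ blocks of each of the first two kinds. The third kind
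occurs only in case (a). There the non-flat intervals have $Q$-mass at most $2\eta$, so they
contain at most $2\eta N=2L$ full blocks.

Cut the sequence of blocks around every bad block, and at every boundary of the partition or
of a piece of $Q$. This gives $O(L)$ runs. Each is a single block, or consists of blocks of
equal length inside one $\eta$-flat interval. So $D^\cB$ is $\eta$-flat on each run, and the
coarse test accepts.

A bad block contributes $O(1)$ to $\E T$. Any other block has
$|B|\norm{D_B-U}_2^2\le\eta^2$ and contributes $O(\eta^2/\kappa)$. Hence
$\E T\lesssim L+N\eta^2/\kappa=2L$, and the second test accepts.

\paragraph{Soundness.}
One of the tests rejects with probability at least $0.98$ unless
$\norm{D^\cB-Q^\cB}_1\lesssim\eta$ and $\E T\lesssim L$. Assume both bounds. A balanced block
in $\cF$ has expected count in $[\mu/2,4\mu]$, so $\E\omega_B\ge1/8$. All terms of $\E T$ are
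nonnegative. Writing $\phi_B=\min(1,v_B^2/\kappa_B)$, we get $\sum\phi_B\lesssim L$ over the
balanced blocks of $\cF$. Since $v_B\le\sqrt{\kappa_B\phi_B}+2\phi_B$, Cauchy--Schwarz gives
\[
\sum v_B\lesssim\sqrt{\kappa NL}+L\lesssim\eta N
\]
over the same blocks. The other full blocks are singletons, or are among the at most
$2\eta N$ with $\kappa_B>1$. Now \eqref{eq:split} yields $\norm{D-Q}_1\lesssim\eta$. \qed

\section{The Three Ingredients}\label{sec:sub}

\subsection{The coarse test: proof of Lemma~\ref{lem:coarse}}

\paragraph{Reduction to the uniform distribution.}
We use Goldreich's reduction~\cite{Gol}. Let $M\in[4n,8n)$ be a power of two, and let
$\tilde D,\tilde Q$ be the averages of $D,Q$ with $U$. Assign to each $i$, in order,
$k_i=\lfloor M\tilde Q(i)\rfloor\ge2$ consecutive cells of $[M]$. Send a draw
$i\sim\tilde D$ to a uniformly random one of its cells with probability
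$k_i/(M\tilde Q(i))\ge2/3$, and otherwise to a uniformly random unassigned cell.

The resulting distribution $P$ gives each cell of $i$ mass $\tilde D(i)/(M\tilde Q(i))$, and
$Q$ is mapped to $U$. Hence
\[
\tfrac13\norm{D-Q}_1\le\norm{P-U}_1\le\norm{D-Q}_1 .
\]
In the accepting case, $P$ is $\eta$-flat on each of at most $2K+1$ intervals covering
$[M]$. Replace $K$ by $\min(M,2^{\lceil\log_28K\rceil})$, so that
$K\le M\le K\min(K,\eta^{-2})$.

\paragraph{The statistics.}
Shift $[M]$ cyclically by a uniformly random amount. Form a binary tree of intervals whose
level $j$ consists of $K2^j$ equal intervals, for $0\le j\le J=\log_2(M/K)$. Take a Poisson
sample of size $m=K/\eta^2$ from $P$, and let $\hat P$ be the vector of counts divided by
$m$.

Put $f=P/U$. For $I$ at level $j$, put $f_I=P(I)/U(I)$ and
$\mu_I=mU(I)=2^{-j}\eta^{-2}\ge1$. For $j<J$, let $h_I$ equal $1$ on the left half of $I$,
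$-1$ on the right half, and $0$ elsewhere. For a measure $H$, define
\[
\theta_I(H)=m\langle h_I,H\rangle/\sqrt{\mu_I},\qquad\theta_I=\theta_I(P).
\]
Orthogonality of the $h_I$ gives $\sum_I\theta_I(H)^2\le m\norm{H/U}_{L^2(U)}^2$.

For $|t|\le1$, consider the product of $1-1/\mu_I+\ii t\,h_I(x)/\sqrt{\mu_I}$ over the sample
points $x$ in $I$. It has modulus at most $1$ and expectation $e^{-f_I}e^{\ii t\theta_I}$.
The functions
\[
\psi_1(\theta)=1-\sinc\theta,\qquad\psi_2(\theta)=\sin^2(\theta/4)\sinc^2(\theta/4)
\]
are Fourier transforms of signed measures on $[-1,1]$ of total variation at most $2$.
Integrating the products against these measures, taking real parts and summing, we obtain a
statistic $T_1$ whose mean given the shift is
\[
\Psi=\sum_{j<J}\ \sum_{I\text{ at level }j}
e^{-f_I}\big(2^{-j/4}\psi_1(\theta_I)+\psi_2(\theta_I)\big)\ \ge0 .
\]
The terms in one level are bounded and independent. So, given the shift, $T_1$ has standard
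deviation $O(\sum_j\sqrt{K2^j})=O(\sqrt M)=O(K)$. We will use that
$\psi_1\asymp\min(1,\theta^2)$, that $\psi_2\gtrsim\theta^2$ on $[-1,1]$, and that
$\psi_2\lesssim\psi_*:=\min(\theta^2,\theta^{-2})$.

A \emph{pattern} is a set $\cS$ of tree intervals that contains level $0$, with a sign on
each interval. It defines $g\colon[M]\to\{\pm1\}$, where $g(x)$ is the sign of the smallest
interval of $\cS$ containing $x$. With $\rho_I=2^{-j/4}\eta/K$ at level $j$, let
\[
T_2=\max_{\text{patterns}}\Big(\langle g,\hat P-U\rangle-\sum_{I\in\cS}\rho_I\Big).
\]
Dynamic programming on the tree, with the inherited sign as the state, computes $T_2$. We
accept if $T_1\le CK$ and $T_2\le C\eta$, for a large constant $C$.

The next claim is the reason for the random shift and for the decay of $\psi_2$.

\begin{claim}\label{cl:shift}
If the measure $H$ is constant on each of at most $K$ intervals covering $[M]$, then
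$\E\sum_I\psi_*(\theta_I(H))\lesssim K$, where the expectation is over the shift.
\end{claim}

\begin{proof}
Extend $H$ periodically to a step density on $\mathbb R$, with half-open pieces and integer
endpoints. Let $F$ be an antiderivative, and put $S(x,w)=F(x+w)-2F(x)+F(x-w)$. The
expectation is
\[
\sum_w\frac1{2w}\sum_{x\in\mathbb Z_M}\psi_*\big(S(x,w)\sqrt{mM/(2w)}\big),
\]
where $w$ ranges over powers of two. At scale $w$, call a piece \emph{short} if its length is
less than $2w$, and \emph{long} otherwise. The terms in which one of $x-w,x,x+w$ lies in a
short piece contribute at most
$\sum_{\text{pieces }A}\sum_{w>|A|/2}3|A|/(2w)\lesssim K$.

In any other nonzero term, $x-w\in A$ and $x+w\in A'$ for consecutive long pieces $A,A'$, and
$x\in A\cup A'$. Let $G$ be the difference of the affine extensions of $F|_{A'}$ and $F|_A$.
Then $|S(x,w)|$ equals $|G(x+w)|$ or $|G(x-w)|$, with the argument within $2w$ of the right
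endpoint of $A$.

As $w$ grows, a piece that becomes short creates at most one new consecutive pair. So at most
$2K$ pairs occur over all scales, modulo the period. It therefore suffices to show that, for
all real $\alpha,\beta$,
\[
\sum_w\frac1w\sum_{z\in\mathbb Z,\ |z|\le2w}
\psi_*\Big(\frac{\alpha+\beta z}{\sqrt w}\Big)\lesssim1 .
\]
If $|\alpha|\ge4|\beta|w$, the term indexed by $w$ is $O(\psi_*(\alpha/\sqrt w))$. Otherwise
it is $O(\beta^2w)$. In this second case it is also $O(1/w+1/(|\beta|\sqrt w))$, as one sees
from $\psi_*(\theta)\le2/(1+\theta^2)$ by comparing the sum with an integral. Each of
$\psi_*(\alpha/\sqrt w)$, $1/w$ and $\min\{\beta^2w,1/(|\beta|\sqrt w)\}$ has a bounded sum
over powers of two.
\end{proof}

\paragraph{Completeness.}
Let $H$ equal the minimum of $P$ on each flat interval, so that $0\le P-H\le\eta P$. Write
$P-H=H_1+H_2$, with $H_1$ supported on $\{f\le2\}$ and $H_2$ on $\{f>2\}$. Then
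$\sum_I\theta_I(H_1)^2\le4m\eta^2=4K$.

Next, $H_2$ has total mass at most $\eta^2$, because $P(f>2)\le\norm{P-U}_1\le\eta$. Also
$\theta_I(H_2)^2\le m\eta f_IH_2(I)$. As $f_Ie^{-f_I}\le1$ and $J\le2\log_2(1/\eta)$,
\[
\sum_Ie^{-f_I}\theta_I(H_2)^2\le Jm\eta^3\lesssim K .
\]
At most $K$ of the $\theta_I(H)$ in each level are nonzero. The square roots of
$\min(1,\theta^2)$ and $\psi_*$ are $1$-Lipschitz. Together with Claim~\ref{cl:shift}, these
facts give $\E\Psi\lesssim K$.

For $T_2$, couple the sample with a Poisson sample of size $m$ from $U$ so that
$\E\norm{\hat P-\hat U}_1\le\eta$. Every pattern has $g=\sum_{I\in\cS}c_I\one_I$ with
$|c_I|\le2$. Hence
\[
T_2\le\norm{\hat P-\hat U}_1+\sum_I\big(2|\hat U(I)-U(I)|-\rho_I\big)_+ .
\]
Since $\E|\hat U(I)-U(I)|^4\le4\mu_I^2/m^4$, a summand at level $j$ has mean at most
$64\mu_I^2/(m^4\rho_I^3)=64\cdot2^{-5j/4}\eta/K$. Thus $\E(T_2)_+\lesssim\eta$. By Markov's
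and Chebyshev's inequalities, the test accepts with probability at least $0.99$.

\paragraph{Soundness.}
Fix the shift. We may assume $\Psi\lesssim K$, since otherwise $T_1$ rejects. Call an
interval of level less than $J$ \emph{active} if it and all its ancestors have $f_I\le2$. The
maximal inactive tree intervals partition $[M]$; call them \emph{terminal}. Let $f^*$ be
obtained by averaging $f$ on each terminal interval.

A terminal interval is a singleton or has $f_I>2$, and in the latter case
$f_I+1\le3(f_I-1)$. Hence $\norm{P-U}_1\le3\norm{f^*-1}_{L^1(U)}$. Writing $f_0$ for the
average of $f$ on level $0$,
\[
f^*-1=(f_0-1)+\sum_{I\text{ active}}\theta_Ih_I/\sqrt{\mu_I}.
\]
Let $f_{\rm s}$ be the sum of the terms with $|\theta_I|\le1$, and let
$f_{\rm b}=f^*-1-f_{\rm s}$. Call the active intervals with $|\theta_I|>1$ \emph{large}. The
bound on $\Psi$ gives
\[
\norm{f_{\rm s}}_{L^2(U)}^2\lesssim K/m=\eta^2,\qquad
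\sum_{I\text{ large}}\rho_I\lesssim\eta .
\]
Let $\cS$ consist of level $0$ and the halves of the large intervals. The value
$f_{\rm b}(x)$ depends only on the smallest member of $\cS$ containing $x$. So
$g=\operatorname{sign}f_{\rm b}$, with $\operatorname{sign}0=1$, comes from a pattern, and its
penalty is $O(\eta)$. Also $g$ is constant on terminal intervals. Therefore
\[
\langle g,P-U\rangle=\E_U[g(f^*-1)]
\ge\norm{f^*-1}_{L^1(U)}-2\norm{f_{\rm s}}_{L^1(U)}
\ge\tfrac13\norm{P-U}_1-O(\eta).
\]
Finally, $\langle g,\hat P\rangle$ has variance $1/m\le\eta^2$. So $T_2$ rejects with
probability at least $0.99$ once $\norm{P-U}_1/\eta$ exceeds a large constant. \qed

\subsection{The block statistic: proof of Lemma~\ref{lem:block}}

Let $\Delta=P-U$. For a large constant $C_0$, put
\[
s=\Big\lceil C_0\Big(\frac1\kappa+\sqrt{\frac\ell{\kappa d}}
+\frac{\sqrt\ell}{\kappa d^{3/2}}\Big)\Big\rceil,\quad
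\lambda=\frac s\ell,\quad\tau=\lambda\kappa,\quad a=8\sqrt{1+\lambda},\quad
\beta=\frac8{sd\tau}.
\]
These choices give
\begin{equation}\label{eq:par}
\frac1\tau\le\frac\ell{C_0},\qquad\frac1{s\tau}\le\frac d{C_0^2},\qquad
\frac\lambda{s\tau^2}\le\frac{d^3}{C_0^2},\qquad\tau\le4C_0 .
\end{equation}
They also give $\beta\le8/C_0^2$ and $\beta^2\lambda\le64/C_0^3$, so that $3a\beta\le1$.

\paragraph{Step 1: an almost nonnegative functional.}
Draw $s$ samples, and let $X_i(j)$ count the occurrences of $i$ among the first $j$. Let
$\sigma_i$ be the first $j$ with $|X_i(j)-j/\ell|>a$, or $s$ if there is none. Put
\[
g_i=X_i(\sigma_i)-\sigma_i/\ell,\qquad y=\sum_i\Delta_ig_i,\qquad x=y/\tau .
\]
Then $|g_i|\le a+1$ and $-\lambda\le g_i\le X_i(s)$. We claim that
\begin{equation}\label{eq:x}
\E x\le\frac{\ell\norm\Delta_2^2}\kappa,\qquad\E e^{-21x}\le1,\qquad
1-\E e^{-bx}\gtrsim\min\Big\{1,\frac{\norm\Delta_1^2}\kappa\Big\}\quad(2\le b\le18).
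\end{equation}
The first bound follows from Wald's identity $\E g_i=\Delta_i\E\sigma_i$.

For the others, let $h(z)=z(1-e^{-z})$. For all real $z$ we have $h(z)\ge e^{-z}-1+z$ and
$h(z)\ge\frac12\min(z^2,|z|)$. At step $j$, the set $\mathcal O=\{i:\sigma_i\ge j\}$ is
determined by the past, and $y$ increases by
$Y=\sum_{i\in\mathcal O}\Delta_i(\one[\text{sample }j\text{ is }i]-1/\ell)$. For
$0<t\le\ell/2$, conditionally on the past,
\[
\ln\E e^{-tY}\le\sum_{i\in\mathcal O}\Big(P(i)(e^{-t\Delta_i}-1)+\frac{t\Delta_i}\ell\Big)
\le-\Big(\frac1t-\frac1\ell\Big)\sum_{i\in\mathcal O}h(t\Delta_i)
\le-\frac1{2t}\sum_{i\in\mathcal O}h(t\Delta_i).
\]
Hence $\E e^{-ty+W}\le1$, where $W=\frac1{2t}\sum_i\sigma_ih(t\Delta_i)\ge0$. Taking
$t=21/\tau$ proves the second bound in \eqref{eq:x}. Taking $t=2b/\tau$ and applying
Cauchy--Schwarz gives $\E e^{-bx}\le(\E e^{-W})^{1/2}$. Both values of $t$ are allowed by
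\eqref{eq:par}.

It remains to bound $W$ from below for $t=2b/\tau$. Let $J_i=\min\{s,a/(2|\Delta_i|)\}$. Up
to time $J_i$, the process $X_i(j)-j/\ell$ drifts by at most $a/2$, and its martingale part
has variance at most $\lambda+a/2$. Kolmogorov's inequality gives
$\Pr[\sigma_i<J_i]\le4(\lambda+a/2)/a^2\le1/2$.

Put $w_i=\frac14J_i\min(t\Delta_i^2,|\Delta_i|)$ and $w=\sum_iw_i$. The variable
$\sum_iw_i\one[\sigma_i\ge J_i]$ is at most $\min(W,w)$ and has mean at least $w/2$. So
$W\ge w/4$ with probability at least $1/3$. Now $st\ge\ell/\kappa$, $s\ge\kappa^{-1/2}$,
$a\ge1$, and $at\ge\sqrt\lambda/\tau=(\tau\kappa)^{-1/2}\gtrsim\kappa^{-1/2}$. Therefore
\[
w_i\gtrsim\min\{1,\ \ell\Delta_i^2/\kappa,\ |\Delta_i|/\sqrt\kappa\}.
\]
If the minimum is $1$ for some $i$, then $w\gtrsim1$. Otherwise split the indices according
to which term attains it. One of the two sets carries half of $\norm\Delta_1$, and
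Cauchy--Schwarz gives $w\gtrsim\min\{\norm\Delta_1^2/\kappa,\norm\Delta_1/\sqrt\kappa\}$.
This proves \eqref{eq:x}.

\paragraph{Step 2: the estimator.}
Condition on $g$, and let $\bar g$ be the average of its coordinates. For a fresh sample
$i\sim P$, the variable $\xi=g_i-\bar g$ satisfies
\[
\E\xi=y,\qquad|\xi|\le3a,\qquad\E\xi^2\le C_1(\lambda+|y|),
\]
where $C_1$ does not depend on $C_0$. For $\lambda\ge1$, the last bound follows from
$|\xi|\le3a$. For $\lambda<1$, use $\xi\ge-2\lambda$ and $\xi^2\le3a(\xi+4\lambda)$.

Let $\hat y_1,\dots,\hat y_d$ be averages of $\lceil s/d\rceil$ copies of $\xi$ each, and let
$\xi_1,\dots,\xi_s$ be further copies, all independent. Define
\[
Z=1-\prod_{k=1}^d\Big(1-\frac{\hat y_k}{k^2\tau}\Big)\prod_{i=1}^s(1-\beta\xi_i).
\]
In total we have used at most $3s+d$ samples.

\paragraph{The mean.}
We have $\E[Z\mid g]=1-\Pi(x)$, where
\[
\Pi(x)=\Big(1-\frac{8x}{sd}\Big)^s\prod_{k=1}^d\Big(1-\frac x{k^2}\Big),\qquad
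\frac{8x}{sd}=\beta y\le1 .
\]
Let $A=8/d+\sum_{k\le d}k^{-2}\in[3/2,9]$. There are three ranges.
\begin{itemize}
\item If $x\le1$, all factors are nonnegative, and $1-Ax\le\Pi(x)\le e^{-Ax}$.
\item If $1\le x\le d^2/2$, then $\prod_{k>d}(1-x/k^2)\ge e^{-2x/d}$. Euler's product for the
sine gives $|\Pi(x)|\le|\sinc(\pi\sqrt x)|\le1/2$.
\item If $x\ge\max(1,d^2/2)$, then $|\Pi(x)|\le e^{\pi\sqrt x-8x/d}\le1/2$.
\end{itemize}
In every range,
\[
\tfrac12(1-e^{-2Ax})\le1-\Pi(x)\le\min(Ax,3/2).
\]
Taking expectations and using \eqref{eq:x} proves both bounds on $\E Z$.

\paragraph{The second moment.}
Take $C_0^2\ge64C_1$. Given $g$, \eqref{eq:par} yields
$\E(\hat y_k/\tau)^2\le x^2+d^4+d^2|x|\le(|x|+d^2)^2$. So the first product in $Z$ has second
moment at most
\[
\prod_{k\ge1}\Big(1+\frac{|x|+d^2}{k^2}\Big)^2\le e^{2\pi\sqrt{|x|+d^2}}
\le e^{2\pi d+\pi|x|/d}.
\]
The second product has second moment
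$(1-2\beta y+\beta^2\E\xi^2)^s\le e^{-16x/d+d+|x|/d}$, again by \eqref{eq:par}. Thus
$\E[(1-Z)^2\mid g]\le e^{8d}(1+e^{-21x})$. By \eqref{eq:x}, $\E(1-Z)^2\le2e^{8d}$. \qed

\subsection{The weights: proof of Lemma~\ref{lem:weight}}

If $s\le\mu/4$, take $\omega=\one[X\ge s]$ and apply Chebyshev's inequality. Suppose
$s>\mu/4$. Define the entire function
\[
u(z)=\sum_{j=s}^{2s}\binom{2s}jv(z)^j(1-v(z))^{2s-j},\qquad v(z)=\sin^2\sqrt{4z/(3\mu)} .
\]
It takes values in $[0,1]$ for $z\ge0$. On $[\mu/2,4\mu]$ we have $v\ge1/2$, so $u\ge1/2$.
Also $u$ vanishes to order $s$ at $0$, and
$|u(z)|\le(|v|+|1-v|)^{2s}\le e^{5s\sqrt{|z|/\mu}}$.

Write $u(z)=\sum_ku_kz^k$ and set
\[
\omega_0=\one[X'\le16\mu]\sum_ku_k\,X(X-1)\cdots(X-k+1).
\]
Then $\omega_0=0$ when $X<s$, and $\E\omega_0=u(\rho)\Pr[X'\le16\mu]$. This lies in $[0,1]$
and is at least $1/4$ for $\rho\in[\mu/2,4\mu]$.

Cauchy's estimates on $|z|=2X$ bound the sum by
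$2e^{5s\sqrt{2X/\mu}}\le2e^{X/2+25s^2/\mu}$. Moreover,
\begin{gather*}
\E[e^X\one[X\ge s]]=e^{(e-1)\rho}\Pr[\Poi(e\rho)\ge s]\le e^{(e-1)\rho+s}\Pr[X\ge s],\\
\Pr[X'\le16\mu]\le e^{32\mu-2(1-e^{-2})\rho}.
\end{gather*}
The first line uses $\Pr[\Poi(\rho)\ge s]=\int_0^\rho t^{s-1}e^{-t}\,dt/(s-1)!$, and the
second is a Chernoff bound. Since $2(1-e^{-2})>e-1$ and $1+s+\mu\lesssim s^2/\mu$, we obtain
$\E\omega_0^2\le e^{O(s^2/\mu)}\Pr[X\ge s]$. Now $\omega=(\omega_0+\one[X\ge s])/2$ has all
the required properties. \qed

\section{Going Further: Histograms}\label{sec:hist}

One more level of blocks turns the square root of a logarithm in
Proposition~\ref{prop:verify}(b) into a full logarithm.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hist}]
We argue as for Theorem~\ref{thm:main}(i). A polynomial-time distance procedure for
histograms is given in \cite[Section~4.2]{CDGR}. So it suffices to improve the sample bound
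of test (b) to $O((\sqrt n+L)/\eta^2+\sqrt{nL}/(\eta\Lambda))$, where
$\Lambda=\ln(2+\eta^2L)$.

As before, assume $Q\ge1/(2n)$ and $L\ge\min(\sqrt n,\eta^{-2})$. If $n\le L/\eta^2$, test
(b) already suffices. Otherwise $L\ge\eta^{-2}$, and we form the blocks of
Section~\ref{sec:blocks} with $N=\sqrt{nL}/\eta$.

If $D$ is an $L$-histogram, then $D^\cB$ is an $O(L)$-histogram. Apply test (b) to $D^\cB$
and $Q^\cB$, repeated to reduce its error to $0.01$. Beyond $O((\sqrt n+L)/\eta^2)$, this
costs
\[
O\big(\eta^{-1}\sqrt{NL/\Lambda}\big)=O(N/\Lambda+L/\eta^2)
\]
samples.

Full non-singleton blocks have length at most $\bar\ell=4n/N$. For these blocks, form weights
$\omega_B$ with $s=2$ and $\mu=C/\Lambda$, using $O(N/\Lambda)$ samples. For large $C$ we
have $V\le e^\Lambda\le3\eta^2L$. With $x_1,x_2$ the first two points in $B$, let
\[
Z_B=\frac{|B|}{\bar\ell}\Big(\one[x_1=x_2]-\frac1{|B|}\Big),\qquad T=\sum_B\omega_BZ_B .
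\]
Then $\E Z_B=(|B|/\bar\ell)\norm{D_B-U}_2^2\in[v_B^2/\bar\ell,1]$ and
$\E Z_B^2\le\E Z_B+2/\bar\ell$. Hence
\[
\operatorname{Var}T\le V(\E T+2N/\bar\ell)\lesssim L\,\E T+L^2 .
\]
We reject if $T$ exceeds a large constant times $L$. If $D$ is an $L$-histogram, at most $L$
blocks have $\E Z_B\ne0$, so $\E T\le L$ and we accept. Conversely, we reject with
probability $0.99$ unless $\E T\lesssim L$. In that case the balanced full blocks satisfy
$\sum v_B\lesssim\sqrt{N\bar\ell L}\lesssim\eta N$, and \eqref{eq:split} completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Throughout this section $\gamma=c_0\eps$, where we may assume $c_0\le1$. We also assume that
$L$ exceeds a large constant. Otherwise $q(n,L,\eps)\asymp\sqrt n/\eps^2$, and the class
$\{U\}$ is hard by~\cite{Pan}.

\subsection{A Generic Lower Bound Approach}

Fix an even block length $\ell\le n$, and put $N=\lfloor n/\ell\rfloor$. Fix
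$0<\mu\le\mu_0$ and put $m=N\mu$. We require
\begin{equation}\label{eq:light}
L\mu_0\le\gamma m .
\end{equation}
For $x\in\mathbb R_+^\ell$, let $|x|=\sum_ix_i$ and $\Pi_x=\bigotimes_i\Poi(x_i)$. For a
signed measure $\sigma$, let $\Pi_\sigma=\int\Pi_x\,d\sigma(x)$. Put
$u=(\mu/\ell,\dots,\mu/\ell)$ and $\norm v_\chi^2=\sum_kv(k)^2/\Pi_u(k)$. Finally, let
$\delta=c_1L/N$ for a small absolute constant $c_1$.

\begin{lemma}\label{lem:frame}
Let $\nu$ be a probability measure on $\{x\in\mathbb R_+^\ell:|x|=\mu\}$ with
$\E_\nu\norm{x-u}_1\ge16\eps\mu$. Let $\sigma$ be a finitely supported signed measure on
$\mathbb R_+^\ell$ with $\int(1+|x|/\mu_0)\,d|\sigma|\le\delta$. Suppose that
$v=\Pi_\nu-\Pi_u-\Pi_\sigma$ satisfies $\norm v_1\le c_1/N$ or $\norm v_\chi^2\le c_1/N$.
Then some $(\gamma,L)$-decomposable class requires $\Omega(m)$ samples. If $\ell=2$, so does
the class of $L$-histograms.
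\end{lemma}

\begin{proof}
Draw the rates of $N$ consecutive blocks independently from one of two priors. The
\textsf{yes} prior is $\frac12\sigma_+$, and the \textsf{no} prior is
$\frac12\nu+\frac12\sigma_-$. In each, the remaining mass is placed on $u$. Give rate $0$ to
the elements beyond $N\ell$. Let $S$ be the total rate and $D$ the normalized rate vector.
Here $U$ is uniform on $[N\ell]$.

\emph{The priors are indistinguishable.} The laws of the Poisson counts in one block differ
by $\frac12(v+\sigma(\mathbb R_+^\ell)\Pi_u)$, and
$|\sigma(\mathbb R_+^\ell)|\le\norm v_1\le\norm v_\chi$. The \textsf{yes} law is at least
$\Pi_u/2$. So the squared Hellinger distance is $O(c_1/N)$ for one block, and $O(c_1)$ for
all blocks together.

\emph{The instances are valid.} Call a block \emph{exceptional} if it was drawn from
$\sigma_\pm$. With probability $0.99$, the sum of $1+|x|/\mu_0$ over exceptional blocks is at
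most $50c_1L$. By \eqref{eq:light}, the sum of $\norm{x-u}_1$ over these blocks is then at
most $\eps m/2$. In particular $|S-m|\le\eps m/2$.

In the \textsf{yes} case it follows that $\norm{D-U}_1\le\eps$. Greedily cut each exceptional
block into $O(1+|x|/\mu_0)$ intervals, each a singleton or of rate at most
$\mu_0/2\le\gamma S/L$. Together with the constant stretches between exceptional blocks, this
gives at most $L$ intervals. So $D$ is $(\gamma,L)$-decomposable. If $\ell=2$, it is also an
$L$-histogram.

In the \textsf{no} case, the blocks drawn from $\nu$ contribute a sum
$\sum\norm{x-u}_1$ of independent terms in $[0,2\mu]$, with mean at least $8\eps m$. Since
$\eps N\ge L$, Chebyshev's inequality shows that it is at least $4\eps m$ with probability
$0.99$. Then $\norm{D-U}_1>2\eps$. So $D$ is $\eps$-far from the class of
$(\gamma,L)$-decomposable distributions within distance $\eps$ of $U$. If $\ell=2$, any
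$L$-histogram is constant on all but $L$ blocks, so its distance from $D$ is at least
$(4\eps m-L\mu)/S>\eps$.

Given their total, the counts form an i.i.d.\ sample from $D$. Unless $m=O(1)$, when there is
nothing to prove, this sample has size at least $m/4$ with probability $0.99$. A tester using
$m/4$ samples would therefore distinguish the priors.
\end{proof}

\subsection{Two Constructions}

\begin{proposition}\label{prop:lbA}
There are constants $c,C>0$ such that, if $\eps\Lambda^2\le c$ and $n\ge CL/\eps$, then some
$(\gamma,L)$-decomposable class requires $\Omega(\sqrt{nL}/(\eps\Lambda)^{3/2})$ samples.
\end{proposition}

\begin{proof}
Let $\ell$ be the largest even integer not exceeding $\gamma n/(2L)$. Then $N\ge L/\gamma$
and $\delta\asymp\eps$. Take $\mu_0=\mu=\lambda\ell$, with $\lambda$ chosen below, so that
\eqref{eq:light} holds.

For $\theta\in[0,1]$, let $\nu_\theta$ give each of the $\ell/2$ pairs of a block the rates
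$\lambda(1+\sqrt\theta)$ and $\lambda(1-\sqrt\theta)$, in independent random order. A direct
computation gives
\[
\langle\Pi_{\nu_\theta},\Pi_{\nu_{\theta'}}\rangle_\chi
=\cosh(2\lambda\sqrt{\theta\theta'})^{\ell/2}=\sum_ja_j(\theta\theta')^j,\qquad
0\le a_j\le\frac{(\ell\lambda^2)^j}{j!}.
\]
Put $\theta_0=(16\eps)^2$, $\nu=\nu_{\theta_0}$, $d=\lceil\Lambda\rceil$ and
$\Theta=4d^2\theta_0/\delta$. Then $\Theta\asymp\eps\Lambda^2$, so $\Theta\le1$ for small
$c$.

Consider polynomials $R$ of degree at most $d$, with the supremum norm on $[0,\Theta]$. By
Markov's inequality, the functional $R\mapsto R(\theta_0)-R(0)$ has norm at most $\delta/2$.
By the Hahn--Banach and Carath\'eodory theorems, it is represented by a finitely supported
signed measure $\sigma_0$ on $[0,\Theta]$ of total variation at most $\delta/2$.

Take $\sigma=\int\nu_\theta\,d\sigma_0(\theta)$, and choose $\lambda$ so that
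$\ell\lambda^2\Theta^2=d/10$. The moments of order at most $d$ cancel, so
\[
\norm v_\chi^2=\sum_{j>d}a_j\Big(\theta_0^j-\int\theta^j\,d\sigma_0\Big)^2
\le4\delta^2\sum_{j>d}\frac{(d/10)^j}{j!}\le4\delta^2e^{-d}\le\frac{c_1}N .
\]
The last step uses $N\delta^2\le c_1^2\gamma L\le c_1^2e^\Lambda$. Lemma~\ref{lem:frame} now
applies with $m\asymp n\lambda\asymp\sqrt{nL}/(\eps\Lambda)^{3/2}$.
\end{proof}

The second construction uses the Dirichlet distribution on the simplex in $\mathbb R^\ell$
with all parameters equal to $1/\theta$. We denote it by $\mathrm{Dir}_\theta$. The next
lemma is a Markov-type inequality for rational functions (compare~\cite{BE}).

\begin{lemma}\label{lem:dir}
If $\Phi$ is a polynomial of degree at most $j$ with $|\Phi|\le1$ on the simplex, then
$|\E_{\mathrm{Dir}_\theta}\Phi-\Phi(U)|\le48\,\theta j^3/\ell$ for all $\theta>0$.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$ and that $\Phi$ is homogeneous of degree $j$. Put
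$b_k=\sqrt{k/\ell}$ for $1\le k<j$. The formula for Dirichlet moments gives
\[
R(\theta):=\E_{\mathrm{Dir}_\theta}\Phi=\frac{A(\theta)}{\prod_k(1+b_k^2\theta)},\qquad
\deg A\le j-1,\qquad R(0)=\Phi(U).
\]
The function $A(w^2)/\prod_k(1-\ii b_kw)^2$ is analytic and bounded in the closed upper
half-plane. Its modulus is at most $1$ on the real line, hence throughout the half-plane.

Since $\sum_kb_k\le j^{3/2}/\sqrt\ell$, it follows that for $|w|^2\le\ell/(16j^3)$,
\[
|R(w^2)|\le\prod_k\frac{1+b_k|w|}{1-b_k|w|}\le2 .
\]
The Schwarz lemma proves the claim for $\theta\le\ell/(16j^3)$. For larger $\theta$, the
claimed bound exceeds $2$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Gamma=\ln L$, let $1/\Gamma\le\mu_0\le\Gamma$, and put $s=\sqrt{\mu_0\Gamma}$. For a
small constant $c_2$, the measures required by Lemma~\ref{lem:frame} exist in either of the
following cases:
\[
\text{(A) }\ \mu=\mu_0\text{ and }\eps^2s^3/\ell\le c_2\delta;\qquad
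\text{(B) }\ s=1\text{ and }\eps^2(\mu/\mu_0)^2/\ell\le c_2\delta .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $\mu p$, where $p\sim\mathrm{Dir}_\theta$ and $\theta=C\eps^2\le1$.
Each coordinate of $p$ has a log-concave Beta density and variance at least
$\theta/(3\ell^2)$. For log-concave variables, the mean absolute deviation is comparable to
the standard deviation. So $\E_\nu\norm{x-u}_1\ge16\eps\mu$ when $C$ is large.

Suppose that no suitable $\sigma$ exists. Then $v_0=\Pi_\nu-\Pi_u$ lies outside
\[
\operatorname{conv}\Big\{\pm\frac{\delta\,\Pi_x}{1+|x|/\mu_0}:x\in\mathbb R_+^\ell\Big\}
+\{v:\norm v_1\le\delta/L\}.
\]
This is a convex set with nonempty interior in $\ell_1(\mathbb N^\ell)$. Separate $v_0$ from
it and rescale. We obtain a function $f$ such that, with $F(x)=\E_{\Pi_x}f$,
\begin{equation}\label{eq:sep}
\norm f_\infty\le L,\qquad|F(x)|\le1+|x|/\mu_0\ \text{ for all }x,\qquad
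\E_\nu F-F(u)\ge\delta .
\end{equation}

Fix $p$ in the simplex. The function $G(z)=F(zp)$ extends to an entire function with
$|G(z)|\le Le^{2|z|}$. Consider $G(w^2)/(1-\ii w/\sqrt{\mu_0})^2$ on the upper half-disc of
radius $4\sqrt\Gamma$. Its modulus is at most $1$ on the diameter and at most $e^{33\Gamma}$
on the arc. By the two-constants theorem, $|G(z)|\le e^{O(s)}$ for $|z|\le4\mu_0$. Cauchy's
estimates then give
\[
F(\mu p)=\sum_{j\ge0}(\mu/\mu_0)^j\,\Phi_j(p),\qquad|\Phi_j(p)|\le e^{O(s)}4^{-j},
\]
where $\Phi_j$ is a polynomial of degree at most $j$.

In case (A), choose $j_0=O(s)$ so that $|\Phi_j|\le2^{-j}$ for all $j>j_0$. As
$|F(\mu p)|\le2$, the polynomial $\sum_{j\le j_0}\Phi_j$ is bounded by $3$ on the simplex.
Lemma~\ref{lem:dir} gives
\[
\E_\nu F-F(u)\lesssim\frac\theta\ell\Big(j_0^3+\sum_jj^32^{-j}\Big)
\lesssim\frac{\eps^2s^3}\ell .
\]
In case (B), the terms with $j\le1$ are affine and contribute nothing, since $\E p=U$.
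Applying Lemma~\ref{lem:dir} to each remaining term gives
$\E_\nu F-F(u)\lesssim\eps^2(\mu/\mu_0)^2/\ell$. Both bounds contradict \eqref{eq:sep} when
$c_2$ is small.
\end{proof}

\subsection{Putting the Lower Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It suffices to find a hard class for the largest term of \eqref{eq:q}. The class $\{U\}$
gives $\sqrt n/\eps^2$.

\emph{The term $L/\eps^2$.} We use a random code and a standard soft-covering
argument~\cite{Wyn}. Let $h=\lfloor(L-1)/2\rfloor$. For $z\in\{\pm1\}^h$, let $P_z$ give the
elements $2i-1$ and $2i$ the masses $(1+8\eps z_i)/(2h)$ and $(1-8\eps z_i)/(2h)$. Each $P_z$
is $(\gamma,L)$-decomposable.

Let $\mathcal Z$ be a list of $\lceil e^{h/16}\rceil$ independent uniform strings, and take
the class $\{P_z:z\in\mathcal Z\}$. For any fixed $\mathcal Z$, Hoeffding's inequality shows
that a uniform $z$ differs from every listed string in more than $h/4$ places, except with
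probability $2e^{-h/16}$. Such a $P_z$ is $4\eps$-far from the class.

Compare the averages of $P_z^{\otimes m}$ over $\mathcal Z$ and over all $z$. By
Cauchy--Schwarz with respect to the uniform distribution on $[2h]^m$, and by independence,
their expected squared $\ell_1$ distance is at most $(1+64\eps^2)^m/|\mathcal Z|$. For
$m\le h/(2048\eps^2)$, this is at most $e^{-h/32}$. So some choice of $\mathcal Z$ requires
$\Omega(L/\eps^2)$ samples.

\emph{The remaining terms.} Denote the second and third terms of \eqref{eq:q} by $q_2$ and
$q_3$, and put $r=n/L$. Let $c$ be the constant of Proposition~\ref{prop:lbA}.

Suppose $\eps\Lambda^2\le c$. Then $q_3\lesssim q_2$. Either $r\lesssim1/\eps$, so that
$q_2\lesssim L/\eps^2$, or Proposition~\ref{prop:lbA} gives $\Omega(q_2)$.

Suppose instead that $\eps\Lambda^2>c$. If $r\ge\Lambda^3$, then $q_2\lesssim q_3$, and
otherwise $q_2\le L/\eps^2$. So only $q_3$ remains. We may assume that $\eps^2r$ exceeds a
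large constant, since otherwise $q_3\lesssim L/\eps^2$. Also $\Gamma=\ln L\asymp\Lambda$,
because $\ln L\le\Lambda+\ln(\Lambda^2/c)$. Take
\[
s=\min\{\Gamma,c'r^{1/3}\},\qquad\mu=\mu_0=s^2/\Gamma,\qquad
\ell=2\lceil C'\eps\sqrt r\,s^{3/2}\rceil .
\]
The constants are chosen in the following order.
\begin{itemize}
\item Take $C'$ large. Since $\delta\ge c_1\ell/r$, the inequality in (A) holds.
\item Take $c'$ small. Then $\ell\le\gamma r/2$, which gives \eqref{eq:light}.
\item Take the lower bound on $\eps^2r$ large enough that $s\ge1$. Then
$1/\Gamma\le\mu_0\le\Gamma$.
\end{itemize}
Lemmas~\ref{lem:frame} and~\ref{lem:dual} give a lower bound of order
\[
\frac{n\mu}\ell\asymp\frac{\sqrt{nLs}}{\eps\Lambda}\asymp q_3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:hist}]
Take $L=k$, $\ell=2$, $\mu_0=1/\ln k$ and $\mu=c'\mu_0\sqrt{k/n}/\eps$, for a small constant
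$c'$. Since $n\ge k/\eps^2$, we have $\mu\le\mu_0$ and $m\gtrsim c'k\mu_0/\eps^2$. The latter
gives \eqref{eq:light} when $\eps_0$ is small. Condition (B) holds because
$\delta\ge2c_1k/n$. Lemmas~\ref{lem:frame} and~\ref{lem:dual} then give
$\Omega(m)=\Omega(\sqrt{nk}/(\eps\ln k))$.

Finally, suppose $k\ge\eps^{-3}$ and $n\ge k\ln^2k/\eps^2$. Then
$\ln(2+\eps^2k)\asymp\ln k$, and this lower bound dominates $(\sqrt n+k)/\eps^2$ up to a
constant.
\end{proof}

\end{document}
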